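\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbf K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\mero}{\operatorname{M}}
\newcommand{\propP}{(\mathcal P)}

\title[Differential transcendence criteria without Galois theory]{Differential transcendence criteria for second-order linear difference equations without Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
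\sloppy

\begin{abstract}
Arreche, Dreyfus and Roques showed that the solutions of a second-order linear difference equation are differentially transcendental when neither a Riccati equation nor a telescoping problem can be solved in the base field. We give a short proof that uses only elementary commutative algebra. It rests on the Casoratian of a solution with a second copy of itself, formed in a tensor product. The argument works over any base field of characteristic zero and in any order. As an application, we shorten the proof that generic elliptic hypergeometric functions are differentially transcendental.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since H\"older's work on the Gamma function \cite{Ho}, difference equations have been a standard means of showing that a function satisfies no algebraic differential equation. Let $\K$ be a field of characteristic zero with an automorphism $\s$ and a derivation $\de$ that commute, and let $\cC$ be the fixed field of $\s$. Consider the equation
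\begin{equation}\label{eq:main}
\s^2(y)+a\s(y)+by=0,\qquad a\in\K,\ b\in\K^*.
\end{equation}
The main theorem of Arreche, Dreyfus and Roques \cite[Theorem~3.5]{ADR} asserts that its non-zero solutions are differentially transcendental over $\K$, provided that the Riccati equation
\begin{equation}\label{eq:ric}
u\s(u)+au+b=0
\end{equation}
has no solution $u\in\K$, and the telescoping problem
\begin{equation}\label{eq:tel}
\cL\left(\frac{\de(b)}{b}\right)=\s(g)-g
\end{equation}
has no solution with $g\in\K$ and $0\neq\cL\in\cC[\de]$. It is assumed there that $\cC$ is algebraically closed and that $\K$ has property $\propP$: it is a $C^1$-field, and $\s$ extends to no proper finite extension of it.

The purpose of this paper is to give an elementary proof of these criteria (Theorem~\ref{theo:main}). The Casoratian of two solutions of \eqref{eq:main} satisfies $\s(w)=bw$, and a first-order equation can be treated in H\"older's manner. The obstacle is that, arguing by contradiction, we are given only \emph{one} differentially algebraic solution $f$, in some algebra $R$. We take the second solution to be $f$ again, in a second copy of $R$, and form
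\[
w=f\otimes\s(f)-\s(f)\otimes f\ \in\ R\otimes_\K R.
\]
If $w=0$, then $\s(f)=uf$ for some $u\in\K$, and $u$ solves \eqref{eq:ric}. Otherwise, leaving nilpotents aside for the moment, $\de(w)/w$ is a differentially algebraic solution of $\s(v)=v+\de(b)/b$, and this produces a solution of \eqref{eq:tel}.

Neither property $\propP$ nor the assumption on $\cC$ is needed. As in \cite{ADR}, the algebra $R$ is arbitrary, so it may have zero divisors and new constants. In this generality the statement of \cite{ADR} needs a small correction: ``non-zero'' must be read as ``non-nilpotent'', since $f^k=0$ is itself a differential equation (Remark~\ref{rem:nil}). The two words mean the same in any reduced algebra, such as a field, a Picard--Vessiot ring or a ring of functions.

Let us compare this with earlier work. The proof in \cite{ADR} uses the difference Galois theory of \cite{vdPS} and the parametrized theory of \cite{HS}, over a differential closure of $\cC$. It treats separately the imprimitive Galois groups, through a normal form from \cite{He}, and the groups containing $\mathrm{SL}_2$, through a result of \cite{DHR} on parametrized Galois groups.

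The shortest route we know in the later literature avoids this case distinction. The differentially algebraic solutions in a parametrized Picard--Vessiot ring form a subspace stable under the parametrized Galois group. By Zariski density it is stable under the ordinary Galois group, so for an irreducible equation it is either zero or the whole solution space; see \cite{ADH} and \cite{dSHR}. One may then pass to the determinant. A Galois-theoretic criterion of the same kind for order three is in \cite[Section~7]{DP}. This route is the closest to ours. It still requires both Galois theories, the density theorem, the transfer of $f$ to a Picard--Vessiot ring, and the link between \eqref{eq:ric} and irreducibility of the group. The element $w$ replaces all of these steps. That a tensor square can do the work of a Galois group is a familiar principle in Picard--Vessiot theory \cite{Ta}, but we have not seen it used in this way for differential transcendence. The two lemmas we need are classical, and we prove both.

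The plan is as follows. Section~\ref{sec:diff} contains a lemma on indefinite sums. Section~\ref{sec:param} contains a lemma on differentially algebraic elements and the proof of the criteria. Section~\ref{sec:ell}, which is not needed for that proof, shows how dropping property $\propP$ simplifies the application to elliptic hypergeometric functions.

\section{Difference algebra}\label{sec:diff}

All algebras are commutative with identity. A $\s$-field is a field with an automorphism $\s$. A $\K$-$\s$-algebra is a $\K$-algebra with a ring automorphism, still written $\s$, that is compatible with the one on $\K$.

\medskip
{\it In this section $\K$ is any $\s$-field of characteristic zero, and $\cC=\K^\s$.}
\medskip

The following is the difference analogue of Ostrowski's theorem on primitives. Versions of it appear in \cite{Ka}, \cite[Proposition~3.1]{HS} and \cite{Sc}, and the use of a minimal relation goes back to \cite{Ho}. We need it with no assumption on the zero divisors or the constants of $B$.

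\begin{lem}\label{lem:sum}
Let $B$ be a non-zero $\K$-$\s$-algebra, and let $v_0,\dots,v_m\in B$ satisfy $\s(v_i)=v_i+\beta_i$ with $\beta_i\in\K$. If the $v_i$ are algebraically dependent over $\K$, then
\[
c_0\beta_0+\dots+c_m\beta_m=\s(g)-g
\]
for some $g\in\K$ and some $c_0,\dots,c_m\in\cC$, not all zero.
\end{lem}

\begin{proof}
Extend $\s$ to $\K[X_0,\dots,X_m]$ by $\s(X_i)=X_i+\beta_i$. This extension commutes with each $\partial/\partial X_i$ and with evaluation at $(v_0,\dots,v_m)$. Order the monomials by total degree, then lexicographically. Among the non-zero polynomials vanishing at $(v_0,\dots,v_m)$, choose $P$ with the least leading monomial and with leading coefficient $1$. Then $\s(P)$ also vanishes there and has the same leading term, so $\s(P)-P=0$ by minimality.

As $B\neq0$, the total degree $d$ of $P$ is at least $1$. In characteristic zero, some partial derivative of $P$ of order $d-1$ has degree exactly $1$; write it as $\sum_i c_iX_i-g$. It is fixed by $\s$, that is,
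\[
\sum_i\s(c_i)(X_i+\beta_i)-\s(g)=\sum_i c_iX_i-g.
\]
Comparing coefficients gives $\s(c_i)=c_i$ and $\sum_i c_i\beta_i=\s(g)-g$.
\end{proof}

\section{Parametrized difference algebra}\label{sec:param}

\subsection{General facts}

A $\K$-$\de$-algebra is a $\K$-algebra with a derivation $\de$ compatible with a given derivation of $\K$. We speak of $(\s,\de)$-fields and $\K$-$(\s,\de)$-algebras when both operators are present and commute.

\medskip
{\it From here on $\K$ is any $(\s,\de)$-field of characteristic zero, and $\cC=\K^\s$.}
\medskip

If $R$ is a $\K$-$(\s,\de)$-algebra, then so is $R\otimes_\K R$, with
\[
\s(x\otimes y)=\s(x)\otimes\s(y),\qquad \de(x\otimes y)=\de(x)\otimes y+x\otimes\de(y).
\]
We shall use the textbook fact that the tensor product of two reduced algebras over a field of characteristic zero is reduced \cite[Chapter~V, \S15]{Bo}.

\begin{defi}
An element $x$ of a $\K$-$\de$-algebra is \emph{differentially algebraic} over $\K$ if $P(x,\de(x),\dots,\de^m(x))=0$ for some $m$ and some non-zero polynomial $P$ over $\K$. If there is no such relation, $x$ is \emph{differentially transcendental}.
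\end{defi}

Morphisms of $\K$-$\de$-algebras clearly send differentially algebraic elements to differentially algebraic elements. The next lemma is well known for fields, and the reduction to that case by Taylor expansion is also a standard device.

\begin{lem}\label{lem:closed}
Let $x,y$ be differentially algebraic elements of a $\K$-$\de$-algebra $B$. Then $x\pm y$, $xy$ and $\de(x)$ are differentially algebraic, and so is $x^{-1}$ if $x$ is invertible.
\end{lem}

\begin{proof}
Let $h$ be one of the listed elements. Suppose first that $B$ is a field. For some $m$, the element $\de^m(x)$ is algebraic over $\K(x,\dots,\de^{m-1}(x))$. Differentiating its minimal equation shows that $\de^{m+1}(x)$ lies in $\K(x,\dots,\de^m(x))$, so this field is $\de$-stable. The same holds for $y$. The compositum of the two fields has finite transcendence degree over $\K$ and contains every $\de^i(h)$. Hence $h$ is differentially algebraic.

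In general, suppose that $h$ is differentially transcendental. The elements $P(h,\de(h),\dots)$, for $P$ a non-zero polynomial over $\K$, form a multiplicative set that does not contain $0$. Choose a prime ideal $\mathfrak p$ disjoint from this set. The kernel $\mathfrak q$ of the ring morphism
\[
B\longrightarrow(B/\mathfrak p)[[t]],\qquad r\longmapsto\sum_{i\geq0}\bigl(\de^i(r)\bmod\mathfrak p\bigr)\frac{t^i}{i!},
\]
is prime, $\de$-stable and contained in $\mathfrak p$. In the $\de$-field $\operatorname{Frac}(B/\mathfrak q)$, the images of $x$ and $y$ are therefore differentially algebraic, while that of $h$ is not. This contradicts the first case.
\end{proof}

\subsection{Differential transcendence criteria}

We can now state and prove the main result.

\begin{theo}\label{theo:main}
Let $a\in\K$ and $b\in\K^*$. Suppose that:
\begin{enumerate}
\item the Riccati equation $u\s(u)+au+b=0$ has no solution $u\in\K$;
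\item the equation $\cL(\de(b)/b)=\s(g)-g$ has no solution with $g\in\K$ and $0\neq\cL\in\cC[\de]$.
\end{enumerate}
Then every non-nilpotent solution of $\s^2(y)+a\s(y)+by=0$ in a $\K$-$(\s,\de)$-algebra $R$ is differentially transcendental over $\K$. In particular, when $R$ is reduced, this holds for every non-zero solution.
\end{theo}

\begin{remark}\label{rem:nil}
Nilpotent elements are differentially algebraic, so the conclusion cannot be improved. They must be excluded, because \emph{every} equation \eqref{eq:main} has a non-zero nilpotent solution in some algebra. Indeed, on the ring of differential polynomials $\K\{Y,Z\}$ put $\s(\de^iY)=\de^iZ$ and $\s(\de^iZ)=-\de^i(aZ+bY)$. Let $\mathfrak m$ be the ideal generated by all $\de^iY$ and $\de^iZ$. The class of $Y$ in $\K\{Y,Z\}/\mathfrak m^2$ is a non-zero solution whose square is zero.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
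Let $f\in R$ be a non-nilpotent solution, and put
\[
w=f\otimes\s(f)-\s(f)\otimes f\in R\otimes_\K R.
\]
Substituting $\s^2(f)=-a\s(f)-bf$ gives $\s(w)=bw$.

We first check that $w$ is not nilpotent. Let $\bar R$ be the quotient of $R$ by its nilradical. It is a $\K$-$\s$-algebra in which the image $\bar f$ of $f$ is non-zero. If $\s(\bar f)=u\bar f$ with $u\in\K$, then $(u\s(u)+au+b)\bar f=0$, contrary to (1). Thus $\bar f$ and $\s(\bar f)$ are linearly independent over $\K$. It follows that $w$ has non-zero image in the reduced ring $\bar R\otimes_\K\bar R$, as required.

The localization $B=(R\otimes_\K R)[w^{-1}]$ is therefore non-zero. It is a $\K$-$(\s,\de)$-algebra, since $\s(w)=bw$ with $b\in\K^*$. Put $v=\de(w)/w\in B$. Then $\s(v)=v+\de(b)/b$, and so
\begin{equation}\label{eq:v}
\s(\de^i(v))=\de^i(v)+\de^i\left(\frac{\de(b)}{b}\right)\qquad(i\geq0).
\end{equation}

Suppose now that $f$ is differentially algebraic. Applying $\s$ to a relation for $f$ shows that $\s(f)$ is differentially algebraic too. The same then holds for the images in $B$ of $f\otimes1$, $\s(f)\otimes1$, $1\otimes f$ and $1\otimes\s(f)$, and hence, by Lemma~\ref{lem:closed}, for $w$ and $v$. So $v,\de(v),\dots,\de^m(v)$ are algebraically dependent for some $m$. By \eqref{eq:v} and Lemma~\ref{lem:sum}, there are $g\in\K$ and a non-zero $\cL=\sum_i c_i\de^i\in\cC[\de]$ with $\cL(\de(b)/b)=\s(g)-g$. This contradicts (2).
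\end{proof}

\begin{remark}
The same proof applies to an equation $L(y)=0$ of any order $n\geq1$, where $L=\s^n+a_{n-1}\s^{n-1}+\dots+a_0$ and $a_0\neq0$. Replace (1) by the irreducibility of $L$ in the skew polynomial ring $\K[\s]$, and replace $b$ by $a_0$ in (2). The monic operator of least order annihilating $\bar f$ is a right factor of $L$, hence equals $L$. So $\bar f,\dots,\s^{n-1}(\bar f)$ are linearly independent over $\K$. Let $f_j\in R^{\otimes n}$ be the copy of $f$ in the $j$-th factor. Then $w=\det(\s^{i-1}(f_j))_{1\leq i,j\leq n}$ has non-zero image in $\bar R^{\otimes n}$ and satisfies $\s(w)=(-1)^na_0w$. The rest is unchanged.
\end{remark}

\section{Application to the elliptic hypergeometric equation}\label{sec:ell}

The function field of an elliptic curve does not have property $\propP$, which obliges \cite{ADR} to work in a tower of coverings. Theorem~\ref{theo:main} lets us stay on the curve itself. The verification below follows that of \cite[Theorems~5.6 and~5.7]{ADR}, with the coverings removed and the two cases treated there merged.

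\subsection{Theta functions}

Fix $p,q\in\C^*$ with $|p|,|q|<1$ and $p^\Z\cap q^\Z=\{1\}$. Let $\mero_p$ be the field of meromorphic functions on $E=\C^*/p^\Z$, with $\s(f)(z)=f(qz)$ and $\de=z\frac{d}{dz}$. As $q$ has infinite order in $E$, the fixed field of $\s$ is $\C$. The function
\[
\theta(z)=\prod_{j\geq0}(1-p^jz)(1-p^{j+1}/z)
\]
vanishes exactly on $p^\Z$, to order one, and satisfies $\theta(pz)=\theta(1/z)=-\theta(z)/z$.

A \emph{theta product} of degree $d$ is a function $r=cz^k\prod_{i=1}^d\theta(z/x_i)$ with $c,x_i\in\C^*$ and $k\in\Z$. We write $\omega(r)\in E$ for the product of the $x_i$, so that $\omega(\s(r))=q^{-d}\omega(r)$. By the classical theory of elliptic functions, every non-zero element of $\mero_p$ is a quotient of two theta products, and in any such quotient the numerator and denominator have the same degree and the same $\omega$.

\subsection{The equation}

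Let $\varepsilon_1,\dots,\varepsilon_8\in\C^*$ have product $p^2q^2$. Spiridonov's elliptic hypergeometric equation (see \cite[Section~5]{ADR}) is
\begin{equation}\label{eq:hyp}
A(z)\bigl(y(qz)-y(z)\bigr)+A(1/z)\bigl(y(z/q)-y(z)\bigr)+\nu y(z)=0,
\end{equation}
where
\[
A(z)=\frac{\prod_{j=1}^8\theta(\varepsilon_jz)}{\theta(z^2)\theta(qz^2)}\in\mero_p,
\qquad \nu=\prod_{j=1}^6\theta(\varepsilon_j\varepsilon_8/q).
\]
Put $D=\theta(z^2)\theta(qz^2)\theta(q/z^2)$ and
\[
P_2=\theta(q/z^2)\prod_{j=1}^8\theta(\varepsilon_jz),\quad
P_0=-z^2\theta(qz^2)\prod_{j=1}^8\theta(\varepsilon_j/z),\quad
P_1=\nu D-P_0-P_2.
\]
These functions are holomorphic on $\C^*$, with $P_2=DA(z)$ and $P_0=DA(1/z)$. Thus $y$ solves \eqref{eq:hyp} exactly when $\s^{-1}(y)$ solves \eqref{eq:main} with $a=P_1/P_2$ and $b=P_0/P_2$. The zeros of $P_0$ in $E$ are the $\varepsilon_j$ and the square roots of $q^{-1}$. The zeros of $P_2$ are their inverses.

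We make the following genericity assumption. It is implied by each of the hypotheses (A) and (B) of \cite[Theorem~5.7]{ADR}.

\medskip
\noindent(G)\quad{\it If $\prod_{j=1}^8\varepsilon_j^{\alpha_j}\in q^np^\Z$ with $\alpha_j,n\in\Z$, then $\alpha_1=\dots=\alpha_6=:\alpha$, $\alpha_7+\alpha_8=2\alpha$ and $n=\alpha+\alpha_8$.}
\medskip

\noindent In particular,
\begin{equation}\label{eq:gen}
\varepsilon_j^2\notin p^\Z q^\Z\ \text{ for all }j,\qquad
\varepsilon_i\varepsilon_j^{\pm1}\notin p^\Z q^\Z\ \text{ for }i\leq6,\ j\neq i.
\end{equation}

\subsection{The Riccati equation}

The decomposition of $u$ used below is Petkov\v sek's \cite{Pe}, adapted to elliptic curves in \cite{DR}.

\begin{prop}\label{prop:ric}
Under {\rm(G)}, equation \eqref{eq:ric} with the above $a$ and $b$ has no solution in $\mero_p$.
\end{prop}

\begin{proof}
Let $u$ be a solution; it is non-zero. Write $u=\frac{\s(r_0)}{r_0}\frac{r_1}{r_2}$ with theta products $r_i$, choosing first $d=\deg r_1=\deg r_2$ minimal, and then $d_0=\deg r_0$ minimal. None of the pairs $(r_1,r_2)$, $(r_1,\s(r_2))$, $(r_1,r_0)$, $(r_2,\s(r_0))$ has a common zero. Otherwise, for a suitable theta product $s$ of degree one, we could replace $(r_0,r_1,r_2)$ respectively by
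\[
\Bigl(r_0,\frac{r_1}{s},\frac{r_2}{s}\Bigr),\quad
\Bigl(sr_0,\frac{r_1}{\s(s)},\frac{r_2}{s}\Bigr),\quad
\Bigl(\frac{r_0}{s},\frac{\s(s)r_1}{s},r_2\Bigr),\quad
\Bigl(\frac{r_0}{s},r_1,\frac{sr_2}{\s(s)}\Bigr),
\]
against minimality. Clearing denominators in \eqref{eq:ric} gives
\[
P_2\,\s^2(r_0)\,r_1\s(r_1)+P_1\,\s(r_0)\,r_1\s(r_2)+P_0\,r_0\,r_2\s(r_2)=0.
\]
Hence every zero of $r_1$ is a zero of $P_0$, and every zero of $\s(r_2)$ is a zero of $P_2$.

Since $u\in\mero_p$, we have $\omega(r_1)/\omega(\s(r_2))=q^{d_0+d}$ in $E$. The left side is a product of $2d$ zeros of $P_0$. Say that $\varepsilon_j$ occurs $k_j$ times and that square roots of $q^{-1}$ occur $\gamma$ times. Squaring, we get
\[
\prod_{j=1}^8\varepsilon_j^{2k_j}\in q^{2d_0+2d+\gamma}p^\Z.
\]
By (G), there is $\alpha\geq0$ with $2k_1=\dots=2k_6=k_7+k_8=\alpha$ and $2d_0+2d+\gamma=\alpha+2k_8\leq3\alpha$. But $2d=\sum_jk_j+\gamma=4\alpha+\gamma$. Therefore $\alpha=\gamma=d=d_0=0$, and $u$ is constant.

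Equation \eqref{eq:ric} now reads $(u^2-u)P_2+(1-u)P_0+u\nu D=0$. At $z=\sqrt q$ we have $P_2=D=0$, while $P_0\neq0$ by \eqref{eq:gen}. So $u=1$, and then $\nu=0$, which \eqref{eq:gen} excludes.
\end{proof}

\subsection{Differential transcendence of the solutions}

\begin{theo}\label{theo:ell}
Under {\rm(G)}, every non-nilpotent solution of \eqref{eq:hyp} in an $\mero_p$-$(\s,\de)$-algebra is differentially transcendental over $\mero_p$. This applies in particular to every non-zero solution meromorphic on $\C^*$.
\end{theo}

\begin{proof}
By Theorem~\ref{theo:main} and Proposition~\ref{prop:ric}, it suffices to exclude \eqref{eq:tel}. By \eqref{eq:gen}, the point $\varepsilon_1$ is a zero of $b$, and $b$ has no other zero or pole in the orbit $\varepsilon_1q^\Z\subset E$. For $0\neq\cL\in\C[\de]$, the function $\cL(\de(b)/b)$ therefore has exactly one pole in this orbit. If it equals $\s(g)-g$, then $g$ has a pole in the orbit as well. Let $k$ and $\ell$ be the least and greatest integers $i$ such that $\varepsilon_1q^i$ is a pole of $g$. Then $\s(g)-g$ has the two distinct poles $\varepsilon_1q^{k-1}$ and $\varepsilon_1q^\ell$, a contradiction.
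\end{proof}

The base field in \cite[Theorem~5.7]{ADR} is an algebraic extension of $\mero_p$. Theorem~\ref{theo:ell} gives differential transcendence over that field too, since every non-zero polynomial over it divides a non-zero polynomial over $\mero_p$.

\end{document}
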